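\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\df}{def}

\begin{document}

\title{Indivisible Plexes of Almost Every Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-plex in a Latin square is a set of cells that meets every row, column and symbol exactly $k$ times. It is indivisible if it contains no smaller plex.\\
Wanless asked for which $k$ and $n$ some Latin square of order $n$ has an indivisible $k$-plex. The known general constructions stop at $k=n/2$. We prove that every $k\le n-O(\log n)$ occurs. In fact, a single Latin square of order $n$ has indivisible $k$-plexes for all $k$ between $C\log n$ and $n-C\log n$, where $C$ is an absolute constant.
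\end{abstract}

\section{Introduction}

For $k\ge1$, a {\em $k$-plex} in a Latin square of order $n$ is a set of $kn$ cells, with $k$ in each row, $k$ in each column and $k$ carrying each symbol. A $1$-plex is a transversal. A $k$-plex is {\em indivisible} if it contains no $j$-plex with $0<j<k$. The two-dimensional counterpart of this notion is trivial, since by K\H{o}nig's theorem every regular bipartite graph splits into perfect matchings.

In three dimensions, Wanless \cite{wanless2002} found indivisible $k$-plexes for every $k$, in squares of order quadratic in $k$. His survey \cite[Section 5]{survey} poses the problem of determining the pairs $(k,n)$ for which they exist, and calls it wide open. Bryant, Egan, Maenhaut and Wanless \cite{bemw} constructed them for $n\ge 5k$ and for $n=2k,3k,4k$. Egan and Wanless \cite{ew2011} introduced the function
$$\kappa(n)=\max\{k : \text{some Latin square of order $n$ contains an indivisible $k$-plex}\}$$
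and computed it for $n\le 8$. The best general lower bound that we know of is $\kappa(n)\ge\lfloor n/2\rfloor$, due to Egan \cite{egan}.

We show that an indivisible $k$-plex exists in some Latin square of order $n$ whenever
$$1\le k\le n-C\log n,$$
where $C$ is an absolute constant (Theorem \ref{thm:main}). This answers Wanless's question for all but $O(\log n)$ values of $k$ at each order, and gives $\kappa(n)=(1-o(1))n$.

Indivisibility is certified by a summation argument, a form of the Delta lemma (see \cite{ew2008,cw}). Cavenagh and Wanless \cite{cw} used that lemma together with trades in the cyclic square of order $n$ to control which plexes occur. Our square of order $n$ is instead close to the table of a cyclic group of order {\em larger} than $n$. To build it we use Dr\'apal's passage from dissections to Latin trades \cite{drapal}, and a logarithmic dissection due to Szabados \cite{szabados} (see also Kenyon \cite{kenyon}). The use of absorbers for short cycles, and of an algebraic template that is set aside for later corrections, follows ideas from \cite{bklo} and \cite{keevash}.

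\subsection{Definitions and notations}

Throughout the construction $n$ is large. Logarithms are natural and implied constants are absolute. Let $h$ be the least integer greater than $n$ that is coprime to $6$, and put $t=h-n$. Then $1\le t\le4$.

\begin{itemize}
\item We take three disjoint copies of $\Z_h$, whose elements are the {\em rows}, {\em columns} and {\em symbols}. These are the {\em lines} of {\em type} $0$, $1$ and $2$ respectively. Types are read modulo $3$.
\item A {\em cell} $e=(r,c,s)$ consists of one line of each type, and {\em lies on} these three lines. We also write cells as unordered triples $\{u,v,w\}$. Cells are added coordinatewise.
\item The {\em defect} of $e$ is $\df(e)=r+c+s\in\Z_h$. A cell is {\em good} if its defect is zero, and {\em bad} otherwise. The set of good cells is $G$.
\item Two lines $u,v$ of different types belong to exactly one good cell. Its third line is $u\circ v=-u-v$.
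\item A {\em pair} consists of two lines of different types. We regard it as an arc from its line of type $i$ to its line of type $i+1$. The {\em boundary} $\partial e$ of a cell is the formal sum of its three pairs, a directed triangle.
\item For a multiset $A$ of cells, $\partial A=\sum_{e\in A}\partial e$, and $\deg A$ is the vector that records how many cells of $A$ lie on each line.
\end{itemize}

\begin{definition}
Declare $t$ lines of each type to be {\em dead}, so that the $3t$ dead lines sum to $-1$ in $\Z_h$. The other $3n$ lines are {\em live}.
\end{definition}

For example, take the rows and the columns $0,\dots,t-1$ and the symbols $\gamma,\dots,\gamma+t-1$. A suitable $\gamma$ exists because $t$ is invertible modulo $h$. Since $h$ is odd, the elements of $\Z_h$ sum to zero, and hence
\begin{equation}\label{eq:one}
\sum_{v\text{ live}}v=1 \quad\text{in }\Z_h.
\end{equation}
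Let $\Pi$ be the sum of all pairs of live lines. A multiset $L$ of cells with $\partial L=\Pi$ is the same thing as a Latin square of order $n$ on the live lines.

\begin{definition}
An integer vector $p$ indexed by the lines is {\em admissible} if its totals over the rows, the columns and the symbols are equal, and $\sum_v p_v\, v=0$ in $\Z_h$.
\end{definition}

The degree vector of any set of good cells is admissible.

We need two standard concentration inequalities, the martingale form of Chernoff's bound and the bounded differences inequality \cite{mcdiarmid}.

\begin{prop}\label{prop:conc}
\begin{enumerate}[(a)]
\item[]
\item Let $Y_1,\dots,Y_N\in[0,b]$ be revealed in order. If their conditional expectations given the past always sum to at most $\mu$, then $\Pr(\sum Y_i\ge2\mu)\le e^{-\mu/(3b)}$.
\item Let $Y$ be a function of $N$ independent variables, such that changing one variable changes $Y$ by at most $b$. Then $\Pr(|Y-\mathbb{E}Y|\ge\lambda)\le2e^{-2\lambda^2/(Nb^2)}$.
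\end{enumerate}
\end{prop}

\section{The construction}

We aim for a Latin square on the live lines in which nearly all cells are good, and for plexes in it that use just one bad cell. The following lemma explains why.

\begin{lemma}\label{lem:criterion}
In a Latin square on the live lines, every plex with exactly one bad cell is indivisible.
\end{lemma}

\begin{proof}
By (\ref{eq:one}), the defects of the cells of a $j$-plex sum to $j$ modulo $h$. This is nonzero, since $1\le j\le n<h$. So every plex has a bad cell. If a plex $K$ contains a smaller plex $J$, then $J$ and $K\setminus J$ are disjoint plexes, and $K$ has at least two bad cells.
\end{proof}

\subsection{Work plan}

There are four stages. The first two build the square, and the last two find the plexes.

\begin{enumerate}
\item For any cell $e$, we find $O(\log h)$ good cells that can be traded for a collection of cells containing $e$.
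\item The good cells on live lines form an incomplete Latin square. Its uncovered pairs split into short cycles. We cover these cycles using the trades of stage 1, placed at random, so that each line loses only $O(\log h)$ good cells. We also plant one cell of each nonzero defect.
\item A $k$-plex is to consist of a planted cell of defect $k$ and a set of good cells with prescribed degrees. We first find a set of good cells whose degrees are slightly too large.
\item We remove the excess by a sequence of switches.
\end{enumerate}

\subsection{Stage 1 - Trading for one cell}

We start with a dissection. The recursion is that of Szabados \cite{szabados}. We give the details because we need property (iii). A {\em vertex} of a tiling is a corner of some tile.

\begin{lemma}\label{lem:tiling}
For every integer $a\ge1$, the rectangle $R_a=[0,a]\times[0,a+3]$ can be tiled by $O(\log(a+1))$ squares with integer corners, so that:
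\begin{enumerate}[(i)]
\item No point is a corner of four tiles.
\item If $a\ge2$, the tile at the corner $(a,a+3)$ has side at least $2$.
\item For every $i\ge1$, each of the equations $x=i$, $y=i$ and $x+y=i$ holds at $O(1)$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\le10$ use Euclid's algorithm, cutting a largest possible square off the top or the right of the remaining rectangle. The first square has side $a$, which gives (ii). No cut ends at an endpoint of an earlier cut, which gives (i).

For $a\ge11$ write $a=4b+j$ with $b\ge2$ and $3\le j\le6$. Tile $[0,2b]\times[0,2b+6]$ by the tiling of $R_b$ enlarged by a factor of $2$. Add the three squares
\begin{align*}
S_1&=[2b,\,a]\times[0,\,2b+j],\\
S_2&=[0,\,2b+j-3]\times[2b+6,\,a+3],\\
S_3&=[2b+j-3,\,a]\times[2b+j,\,a+3].
\end{align*}
What remains is the gap $[2b,\,2b+j-3]\times[2b+j,\,2b+6]$. For $j=3,6$ it has no area, and for $j=4,5$ we fill it with two unit squares. Property (ii) holds since $S_3$ has side $2b+3$.

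For (i), by induction it suffices to consider a corner of a new tile in the interior of $R_a$. Such a point lies on the boundary of the gap. Suppose that it is $(2b,y)$ with $y<2b+6$. Then $y\ge2b+3$, so it is interior to the right side of the corner tile of the enlarged tiling, which has side at least $4$ by (ii). In every other case it is interior to the top side of $S_1$, the bottom side of $S_2$ or the left side of $S_3$. So it is not a corner of four tiles.

Now unwind the recursion, measuring all lengths in the units of the original rectangle. Each step places at most five tiles in a rectangle of some width $A$, and leaves a rectangle of width less than $A/2$. This bounds the number of tiles. As $2b\ge 2a/7$, the nonzero values of $x$, $y$ and $x+y$ at the corners of these five tiles lie in $[2A/7,\,3A]$. A given $i$ lies in this interval for at most four steps, and the final application of Euclid's algorithm uses $O(1)$ tiles. This proves (iii).
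\end{proof}

\begin{lemma}\label{lem:trade}
To every cell $e$ we can assign a set $B(e)$ of good cells, a multiset $W(e)$ of cells containing $e$, and two {\em heavy} lines, so that:
\begin{enumerate}[(i)]
\item $\partial B(e)=\partial W(e)$ and $|B(e)|=O(\log h)$.
\item Every line that is not heavy contains $O(1)$ cells of $B(e)$.
\item Adding a good cell $g$ to $e$ translates $B(e)$ and the heavy lines by $g$.
\item If $e$ is good, then $B(e)=\{e\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every cell is uniquely of the form $(d,0,0)+g$ with $g\in G$. So we treat $e=(d,0,0)$, with row $0$ and column $0$ as its heavy lines, and define the other cases by translation. If $d=0$, take $B(e)=W(e)=\{e\}$.

Otherwise let $h'\ge5$ be the order of $d$ in $\Z_h$, and put $a=(h'-3)/2$. Since $h'$ is coprime to $6$, it is coprime to $a$. Hence there is an element $u$ of order $h'$ with $au=d$. Tile $R_a$ as in Lemma \ref{lem:tiling}. With each vertex $(x,y)$ associate the good cell $(xu,\,yu,\,-(x+y)u)$, and let $B(e)$ be the set of these cells. Distinct vertices give distinct cells, because $a+3<h'$. We have $0\le x+y\le h'$ on $R_a$, and each extreme value is attained at a single point. So (ii) follows from Lemma \ref{lem:tiling}(iii).

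For a vertex $P$, let $\alpha(P)$ be the row--column pair of its cell, and let $\beta(P)$ be the sum of the other two pairs. For each tile $[x,x']\times[y,y']$, put in $W(e)$ the two cells
$$(xu,\,yu,\,-(x+y')u)\qquad\text{and}\qquad(x'u,\,y'u,\,-(x+y')u).$$
Since $x+y'=x'+y$, their boundaries sum to
$$\alpha(x,y)+\alpha(x',y')+\beta(x,y')+\beta(x',y).$$
A vertex $P$ that is not a corner of $R_a$ is a corner of exactly two tiles, and these lie side by side. One of them contributes $\alpha(P)$ and the other $\beta(P)$. So the only part of $\partial B(e)$ still missing comes from the corners of $R_a$, and it is
$$\beta(0,0)+\beta(a,a+3)+\alpha(a,0)+\alpha(0,a+3).$$
As $(2a+3)u=0$, this equals $\partial(au,0,0)+\partial(0,(a+3)u,0)$. We add these two cells to $W(e)$. The first of them is $e$.
\end{proof}

\subsection{Stage 2 - Completing the square}

This stage establishes the following.

\begin{prop}\label{prop:square}
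There is an absolute constant $C_1\ge1$ such that for all large $n$ there is a Latin square $L$ on the live lines with these two properties. Every live line contains at most $C_1\log h$ cells of $G\setminus L$, and every nonzero element of $\Z_h$ is the defect of a cell of $L$.
\end{prop}

Let $G_0$ be the set of good cells whose three lines are live. The pairs that it leaves uncovered form the digraph $\Lambda=\Pi-\partial G_0$.

\begin{lemma}\label{lem:cycles}
The digraph $\Lambda$ decomposes into directed cycles of length $O(1)$, with each line on at most $t$ of them.
\end{lemma}

\begin{proof}
Let $r_i,c_i,s_i$, for $1\le i\le t$, be the dead rows, columns and symbols. Let $\Lambda_i$ be the digraph on all $3h$ lines with the arcs $r\to r\circ s_i$, $c\to c\circ r_i$ and $s\to s\circ c_i$. Then $\Lambda$ is the edge-disjoint union of the restrictions of $\Lambda_1,\dots,\Lambda_t$ to the live lines. In particular its out-degrees are at most $t$.

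Three consecutive steps in $\Lambda_i$ compose to a map of the form $x\mapsto\text{const}-x$, which is an involution. So $\Lambda_i$ is a disjoint union of cycles of length $3$ or $6$. Remove from $\Lambda$ all those cycles that avoid the dead lines. At most $3t^2$ cycles meet a dead line, so $O(1)$ arcs remain. In-degrees equal out-degrees in $\Pi$ and in $\partial G_0$, and hence also in the remainder. So the remainder decomposes into directed cycles.
\end{proof}

Call a random cell {\em anchored} at a line $v$ if it is uniform among the good cells on $v$. Call it {\em free} if, conditioned on its defect, it is uniform among the cells with that defect. If $e$ is free, then given $\df(e)$, the set $B(e)$ is a uniformly random translate of a fixed set. So each of its cells is uniform in $G$, and each heavy line is uniform within its type.

\begin{lemma}\label{lem:absorber}
For every directed cycle $\Gamma$ of length $O(1)$ there is a list of $O(1)$ random cells such that:
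\begin{enumerate}[(a)]
\item Adding their boundaries to $\Gamma$ always gives the boundary of a multiset of cells.
\item Each cell of the list is either free or anchored at a line of $\Gamma$.
\item For any two members $e,e'$ of the list, $\Pr(B(e)\cap B(e')\ne\emptyset)=O(\log^2h/h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Gamma=v_1v_2\cdots v_q$, where $3\mid q$ and $v_i$ has type $i$. Indices along closed walks are cyclic, and a closed walk is identified with the sum of its pairs. We proceed in three rounds. The list consists of the cells on the left-hand sides of (\ref{eq:r1}), (\ref{eq:r2}) and (\ref{eq:r3}). Each of these identities is checked by expanding the boundaries.

{\em Round 1.} Choose independent uniform lines $w_i$ of type $i+2$, and put
$$x_i=v_i\circ w_i,\qquad y_i=v_{i+1}\circ w_i,\qquad z_i=y_i\circ x_{i+1}.$$
Let $\Gamma_1$ be the closed walk $x_1w_1y_1z_1x_2w_2y_2z_2\cdots z_q$. Then
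\begin{equation}\label{eq:r1}
\begin{split}
\Gamma+\sum_i\big(\partial\{v_i,w_i,x_i\}&+\partial\{v_{i+1},w_i,y_i\}+\partial\{y_i,x_{i+1},z_i\}\big)\\
&=\Gamma_1+\sum_i\big(\partial\{v_i,v_{i+1},w_i\}+\partial\{y_i,v_{i+1},x_{i+1}\}\big).
\end{split}
\end{equation}
The cells on the left are good. Those of the first two kinds are anchored, and those of the third kind are uniform in $G$. Rename the walk as $\Gamma_1=u_1\cdots u_{4q}$, starting so that $u_j$ has type $j$. Each $u_j$ is uniform within its type.

{\em Round 2.} Choose new independent uniform lines $a_j$ of type $j+2$, and let $\Gamma_2=a_1\cdots a_{4q}$. Then
\begin{equation}\label{eq:r2}
\Gamma_1+\sum_j\partial\{u_{j+1},a_j,a_{j+1}\}=\Gamma_2+\sum_j\partial\{u_j,u_{j+1},a_j\}.
\end{equation}

{\em Round 3.} Choose one more independent uniform line $b$, of the same type as $a_1$. Summing over the indices $j$ divisible by $3$,
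\begin{equation}\label{eq:r3}
\Gamma_2+\sum_{3\mid j}\partial\{a_j,b,a_{j+2}\}=\sum_{3\mid j}\big(\partial\{a_j,a_{j+1},a_{j+2}\}+\partial\{a_{j+2},a_{j+3},b\}\big).
\end{equation}

Adding the three identities gives (a). The listed cells of rounds 2 and 3 are uniform in $\Z_h^3$, so (b) holds as well.

For (c), first let both cells come from round 1, so that $B(e)=\{e\}$ and $B(e')=\{e'\}$. The cells $\{v_i,w_i,x_i\}$ and $\{v_{i+1},w_i,y_i\}$ coincide only if $w_i=v_i\circ v_{i+1}$. For any other two, one cell contains a line that depends injectively on some $w_i$ which does not affect the other cell. Either way they coincide with probability at most $1/h$.

Next suppose that $e$ contains two of the variables $a_1,\dots,a_{4q},b$ that do not occur in $e'$. Condition on all the other variables and on $\df(e)$. Then $B(e')$ is fixed, while $B(e)$ is a fixed set translated by a good cell that takes $h$ equally likely values. The two sets meet with probability at most $|B(e)||B(e')|/h$.

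Up to the order of $e$ and $e'$, the only remaining case is $e=\{u_{j+1},a_j,a_{j+1}\}$ and $e'=\{u_{j+2},a_{j+1},a_{j+2}\}$. Condition on the $w_i$ and on both defects. Then $a_{j+1}$ is still uniform. The lines of type $j+1$ in $e$ and $e'$ are $u_{j+1}$, which is fixed, and $a_{j+2}=\text{const}-a_{j+1}$. So in this coordinate the cells of $B(e)$ are fixed and those of $B(e')$ are uniform, and the same bound holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:square}]
We carry out $O(h)$ {\em tasks}, each of which comes with a list of random cells. There is one task for each cycle of Lemma \ref{lem:cycles}, with the list of Lemma \ref{lem:absorber}. There is also one for each $d\ne0$, whose list is a single uniformly random cell of defect $d$.

We handle the tasks one at a time and maintain a set $B\subseteq G_0$, initially empty. The {\em load} of a line is the number of cells of $B$ on it. We abort if some load exceeds $\sqrt h$. Let $K$ be a large constant. An outcome of the current list is {\em acceptable} if:
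\begin{itemize}
\item The sets $B(e)$, for $e$ in the list, are pairwise disjoint subsets of $G_0\setminus B$.
\item No heavy line of a free cell in the list has already been heavy for $K$ free cells of earlier tasks.
\end{itemize}
We sample the list conditioned on being acceptable, and add its sets $B(e)$ to $B$.

An unconditioned outcome is acceptable with probability at least $1/2$. Indeed, disjointness within the list fails with probability $o(1)$ by Lemma \ref{lem:absorber}(c). An anchored cell falls outside $G_0\setminus B$ with probability at most $(\sqrt h+2t)/h$. Since $|B|+|G\setminus G_0|=O(h\log h)$, the set $B(e)$ of a free cell fails to lie in $G_0\setminus B$ with probability $O(\log^2h/h)$. Finally, only $O(h/K)$ lines can have been heavy $K$ times, so the second condition fails with probability $O(1/K)$. We fix $K$ so that this last probability is below $1/4$.

Consider the load of a line $v$. Cells anchored at $v$ contribute $O(1)$ in total. The line $v$ is heavy for at most $K+O(1)$ free cells, whose sets contribute $O(\log h)$. All other contributions of a single task total $O(1)$, by Lemma \ref{lem:trade}(ii). Their expectation is $O(\log h/h)$ without conditioning, and conditioning on acceptability at most doubles it. Apply Proposition \ref{prop:conc}(a) with $\mu$ a large enough constant multiple of $\log h$, and take a union bound over the lines. With positive probability all loads remain $O(\log h)$, and in particular we never abort.

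Fix such a run. For each listed cell $e$ we have $\partial B(e)=\partial e+\partial(W(e)-e)$. Together with Lemma \ref{lem:absorber}(a), this gives a multiset $W$ of cells with
$$\Lambda+\partial B=\partial W.$$
The tasks of the second kind put a cell of each nonzero defect in $W$. Now $L=(G_0\setminus B)+W$ satisfies $\partial L=\partial G_0+\Lambda=\Pi$, so it is a Latin square on the live lines. A cell of $G\setminus L$ lies in $B$ or on a dead line, and a live line contains at most $2t$ good cells of the latter kind.
\end{proof}

\subsection{Stage 3 - Approximating the degrees}

From now on $\Delta=C_1\log h$. Stages 3 and 4 together prove the following.

\begin{prop}\label{prop:degrees}
There is an absolute constant $C_2$ such that the following holds for all large $n$. Let $X\subseteq G$ contain all good cells on dead lines, and at most $\Delta$ cells on each live line. Let $h/2\le k\le h-C_2\log h$. Let $p$ be an admissible vector that vanishes on the dead lines and satisfies $|p_v-k|\le\Delta$ on the live lines. Then $p=\deg P$ for some $P\subseteq G\setminus X$.
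\end{prop}

We first describe the switches, since the initial approximation must leave room for them.

\subsubsection{Templates and switches}

The {\em template} with {\em center} $o\in G$ is the union of the three sets
$$\{o+(x,-2x,x)\},\qquad\{o+(x,x,-2x)\},\qquad\{o+(-2x,x,x)\}\qquad(x\in\Z_h).$$
We call them its {\em strands} of the first, second and third kind. Each strand consists of good cells and meets every line exactly once. The strands of the three kinds are level sets in $G$ of $s-r$, $c-r$ and $s-c$ respectively.

Given a center $o$ and a good cell $N=o+(x,y,z)$, define five good cells:
\begin{gather*}
N'=o+(y,z,x),\qquad N''=o+(-2z,-2x,-2y),\\
N^1=o+(x,-2x,x),\qquad N^2=o+(y,y,-2y),\qquad N^3=o+(-2z,z,z).
\end{gather*}
The last three lie in the template, one on each strand. Comparing rows, columns and symbols gives
\begin{equation}\label{eq:three}
\deg\{N,N',N''\}=\deg\{N^1,N^2,N^3\}.
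\end{equation}

Now let $e=(r,c,s)$ and $e'=(r',c',s')$ be arbitrary cells. For $\tau=(\tau_1,\tau_2,\tau_4)\in\Z_h^3$ put $\tau_3=\tau_1-\df(e)$, and define
$$\begin{array}{ll}
f_1=(r,\ -r-\tau_2,\ \tau_2), & N_1=(r+\tau_2-\tau_1,\ -r-\tau_2,\ \tau_1),\\[2pt]
f_2=(-c-\tau_3,\ c,\ \tau_3), & N_2=(-c-\tau_3,\ c+\tau_3-\tau_2,\ \tau_2),\\[2pt]
f_3=(-c'-\tau_4,\ c',\ \tau_4), & N_3=(-c'-\tau_4,\ c'+\tau_4-\tau_3,\ \tau_3),\\[2pt]
f_4=(r',\ -r'-\tau_1,\ \tau_1), & N_4=(r'+\tau_1-\tau_4,\ -r'-\tau_1,\ \tau_4),\\[2pt]
f_5=(r+\tau_2-\tau_1,\ c+\tau_3-\tau_2,\ s), \qquad& f_6=(r'+\tau_1-\tau_4,\ c'+\tau_4-\tau_3,\ s').
\end{array}$$
All of these cells are good, except that $\df(f_6)=\df(e)+\df(e')$. By inspection,
$$\deg\{f_1,\dots,f_6\}=\deg\{e,e',N_1,\dots,N_4\}.$$

Choose centers $o_1,\dots,o_4$, and form the five cells above from each $N_i$ using the center $o_i$. The resulting {\em switch} has thirteen {\em outgoing} cells, namely $f_1,\dots,f_5$ and the $N_i',N_i''$. It has twelve {\em incoming} cells, namely the $N_i^1,N_i^2,N_i^3$. We call $f_6$ its {\em remainder}. By (\ref{eq:three}),
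\begin{equation}\label{eq:switch}
\deg(\text{outgoing cells})-\deg(\text{incoming cells})=\deg e+\deg e'-\deg f_6.
\end{equation}

Suppose that $\tau$ is uniform and everything else is fixed. Then each $N_i$ is uniform in $G$, and hence so are $N_i'$ and $N_i''$. Each incoming cell is uniform on its strand. Each of $f_1,\dots,f_5$ is uniform among the good cells on one line of $e$ or $e'$, and so is $f_6$ when it is good.

\subsubsection{The reserve}

The {\em offset} of a cell $(r,c,s)$ is $c-r$. Every line contains exactly one good cell of each offset. Put $\delta=3^{-14}/2$.

\begin{lemma}\label{lem:reserve}
There is a set $U_0\subseteq\Z_h$ with $|U_0|\le h/2$ and the following property. For all $e,e',o_1,\dots,o_4$, at least a $\delta$ fraction of the choices of $\tau$ give the thirteen outgoing cells and the remainder offsets in $U_0$.
\end{lemma}

\begin{proof}
Put each element of $\Z_h$ in $U_0$ independently with probability $1/3$. Fix $e,e'$ and the centers. The expected fraction of suitable $\tau$ is at least $3^{-14}=2\delta$. For uniform $\tau$, each of the fourteen offsets is uniform in $\Z_h$, because $h$ is odd. So changing the status of one element changes the fraction by at most $14/h$. By Proposition \ref{prop:conc}(b), the fraction is below $\delta$ with probability $e^{-\Omega(h)}$. There are only $h^{14}$ choices of $e,e'$ and the centers. Also $|U_0|\le h/2$ with probability $1-o(1)$.
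\end{proof}

\subsubsection{The initial set}

Put
$$m=\lceil M\log h\rceil,\qquad E=2\Delta+1+3\sqrt{m\log h},\qquad Z=2E+2.$$
We fix the constant $M$ so large that, for all large $h$,
\begin{equation}\label{eq:M}
12\,(\Delta+12+12Z)/m<\delta/2.
\end{equation}
We then fix $C_2$ so that $C_2\log h\ge3m+E+1$.

The function $\varphi(u)=(h-u)(1-3m/h)$ decreases from $h-3m\ge k+E+1$ to $0$ in steps smaller than $1$. So there is an integer $u\ge0$ with
$$k+E+1\le\varphi(u)\le k+E+2.$$
Here $u\le h-k\le h/2$, so we can pick a set $U\subseteq\Z_h\setminus U_0$ of size $u$.

\begin{lemma}\label{lem:initial}
There are $m$ centers with the following properties. Their strands of each kind are pairwise disjoint. If $\T$ is the union of their templates, and $P_0$ is the set of good cells outside $X\cup\T$ whose offset is not in $U$, then
$$1\le(\deg P_0)_v-p_v\le Z\qquad\text{for every live line }v.$$
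\end{lemma}

\begin{proof}
Choose the centers independently and uniformly from $G$. Two strands of the same kind are disjoint with probability $1-1/h$, so the first property holds with probability $1-o(1)$.

A given good cell $N$ lies on each strand of a random center $o$ with probability $1/h$. It lies on two of them only if $N=o$, as $3\nmid h$. Hence it lies in $\T$ with probability $3m/h+O(m^2/h^2)$. A live line $v$ has between $h-u-\Delta$ and $h-u$ good cells outside $X$ with offset not in $U$. So the expectation of $(\deg P_0)_v$ is within $\Delta+1$ of $\varphi(u)$.

Changing one center changes $(\deg P_0)_v$ by at most $3$. By Proposition \ref{prop:conc}(b), it deviates from its expectation by $3\sqrt{m\log h}$ or more with probability at most $2h^{-2}$. So with probability $1-o(1)$ no live line has such a deviation. In that case $(\deg P_0)_v-p_v$ is within $E$ of $\varphi(u)-k\in[E+1,E+2]$.
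\end{proof}

\subsection{Stage 4 - Removing the excess}

We start from $P=P_0$ and modify $P$ in steps. We only ever remove cells of $P_0$ and add cells of $\T\setminus X$. The {\em excess} $\xi=\deg P-p$ is therefore always admissible, and vanishes on the dead lines. We will also keep it nonnegative. Let $\|\xi\|$ be its total over the rows. Initially $2\le\|\xi\|\le Zh$.

In each step we have $\|\xi\|\ge2$, so we can pick cells $e,e'$ with $\deg e+\deg e'\le\xi$ coordinatewise. Their lines are live. If $\|\xi\|=2$, we call the step {\em final}. In that case $\xi=\deg e+\deg e'$, and admissibility gives $\df(e)+\df(e')=0$. So the remainder of every switch for $e,e'$ is good. In the final step we count the remainder among the outgoing cells.

Call a switch for $e,e'$ {\em valid} if its outgoing cells are distinct members of $P\cap P_0$, and its incoming cells are distinct members of $\T\setminus(X\cup P)$. Given a valid switch, we remove its outgoing cells from $P$ and add its incoming cells. By (\ref{eq:switch}), a non-final step replaces $\xi$ by
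$$\xi-\deg e-\deg e'+\deg f_6\ \ge\ 0,$$
and so lowers $\|\xi\|$ by one. The final step replaces $\xi$ by $0$. The next lemma therefore completes the proof of Proposition \ref{prop:degrees}.

\begin{lemma}
A valid switch exists in every step.
\end{lemma}

\begin{proof}
Choose $\tau$ uniformly, and choose $o_1,\dots,o_4$ uniformly from the $m$ centers, all independently. By Lemma \ref{lem:reserve}, with probability at least $\delta$ all outgoing cells have offsets in $U_0$. If this happens and the switch is not valid, then one of the following three events occurs.

\medskip\noindent{\em 1. An outgoing cell has offset in $U_0$ but is not in $P\cap P_0$.}
Such a cell lies in $X\cup\T$ or was removed earlier. At most $3m$ cells have been added on any line. The excess on a line started at $Z$ or less and is still nonnegative, so at most $Z+3m$ cells have been removed from it. Thus every live line has at most $\Delta+Z+6m=O(\log h)$ cells of this sort. Each outgoing cell is uniform in $G$ or among the good cells on a live line. So this event has probability $O(\log h/h)$.

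\medskip\noindent{\em 2. An incoming cell lies in $X\cup P$.}
We have $|X|\le(\Delta+12)h$. The cells of $\T\cap P$ are those added in earlier steps, and there are at most $12Zh$ of them. Each incoming cell is uniform on a union of $m$ disjoint strands, which has $mh$ cells. By (\ref{eq:M}), this event has probability less than $\delta/2$.

\medskip\noindent{\em 3. Two outgoing cells, or two incoming cells, coincide.}
Fix $N_i$ and let $o_i$ range over the $m$ centers. The cell $N_i^1$ is the cell of the first strand in the row of $N_i$. These strands are disjoint, so $N_i^1$ takes $m$ distinct values, with distinct columns and distinct symbols. Likewise $N_i^2$ and $N_i^3$, which lie on the column and on the symbol of $N_i$, take $m$ distinct values each. So do $N_i'$ and $N_i''$, which share a symbol and a column with $N_i^1$, respectively. Hence any of these five cells equals a given one of the $f_j$, or a given cell formed from another $N_j$, with probability at most $1/m$.

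Next write $N_i=o_i+(x,y,z)$. The equality $N_i'=N_i''$ forces $y=-2z$. An equality among $N_i^1,N_i^2,N_i^3$ forces two of $x,y,z$ to be equal. Each of these conditions has probability $1/h$.

Finally, the symbols of $f_1,\dots,f_6$ are $\tau_2,\tau_3,\tau_4,\tau_1,s,s'$. Any two of these agree with probability $1/h$, except possibly those of $f_2,f_4$ and those of $f_5,f_6$. In both exceptional cases the rows agree with probability $1/h$. Altogether, the third event has probability $O(1/m)$.

\medskip
So the switch is valid with probability at least $\delta/2-o(1)>0$.
\end{proof}

\section{The main theorem}

It remains to put the two propositions together.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold for every $n\ge2$.
\begin{enumerate}[(a)]
\item There is a Latin square of order $n$ that contains an indivisible $k$-plex for every integer $k$ with $C\log n\le k\le n-C\log n$.
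\item For every integer $k$ with $1\le k\le n-C\log n$, there is a Latin square of order $n$ that contains an indivisible $k$-plex.
\end{enumerate}
In particular, $\kappa(n)=n-O(\log n)$.
\end{theorem}

\begin{proof}
Increasing $C$ makes both ranges empty for any finite set of orders, so we may assume that $n$ is large. For such $n$ we take $C=2C_2$.

Let $L$ be the square of Proposition \ref{prop:square}, and put $X=G\setminus L$. This set satisfies the hypothesis of Proposition \ref{prop:degrees}. Let $C\log n\le k\le n-C\log n$. Since $0<k<h$, there is a bad cell $e\in L$ with $\df(e)=k$. Define
$$p=k\cdot\mathbf{1}_{\text{live}}-\deg e.$$
The total of $p$ over each type is $kn-1$, and by (\ref{eq:one}) we have $\sum_vp_v\,v=k-\df(e)=0$ in $\Z_h$. So $p$ is admissible. We claim that $p=\deg P$ for some $P\subseteq G\setminus X$.

If $k\ge h/2$, this is Proposition \ref{prop:degrees}. If $k<h/2$, consider $p'=\deg(G\setminus X)-p$. This vector is admissible and vanishes on the dead lines. On each live line it lies between $h-k-\Delta$ and $h-k+1$. Also $h/2\le h-k\le h-C_2\log h$. So Proposition \ref{prop:degrees}, with $h-k$ in place of $k$, gives $P'\subseteq G\setminus X$ with $\deg P'=p'$. We take $P=(G\setminus X)\setminus P'$.

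Now $P\cup\{e\}$ is a $k$-plex of $L$, and $e$ is its only bad cell. By Lemma \ref{lem:criterion} it is indivisible, which proves (a).

For (b) it remains to treat $k<C\log n$. Then $5k\le n$, and Bryant, Egan, Maenhaut and Wanless \cite{bemw} proved that for all positive integers with $5k\le n$, some Latin square of order $n$ contains an indivisible $k$-plex.
\end{proof}

\section{So, how large can an indivisible plex be?}

Theorem \ref{thm:main} does not decide the last $O(\log n)$ values of $k$. The value $k=n$ is tied to Rodney's conjecture that every Latin square of order $n\ge2$ has a $2$-plex (see \cite{survey}), which would give $\kappa(n)<n$ for $n>2$. Our result shows that this conjecture has little room to spare.

\begin{prop}
For all large $n$, some Latin square of order $n$ has a $j$-plex $J$ with $j=O(\log n)$ that meets every plex other than its own complement. In particular, $J$ meets every transversal and every $2$-plex.
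\end{prop}

\begin{proof}
Let $J$ be the complement of an indivisible $k$-plex with $k=\lfloor n-C\log n\rfloor$. A plex that avoids $J$ is contained in that $k$-plex, and hence equals it.
\end{proof}

The logarithm enters our proof through the concentration estimates and through Lemma \ref{lem:trade}. The size bound in that lemma cannot be improved in general, since every Latin trade in the cyclic square of prime order $h$ has $\Omega(\log h)$ cells (see \cite{szabados}). This limits the method, but gives no upper bound on $\kappa(n)$. We close with two questions.

\begin{itemize}
\item Does $n-\kappa(n)$ tend to infinity, and if so, how fast?
\item Is there, for all large $n$, a single Latin square of order $n$ with an indivisible $k$-plex for every $1\le k\le n-O(\log n)$?
\end{itemize}

\end{document}
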